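\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{algorithm}{Algorithm}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\title{A random walk of weak order one for obliquely reflected diffusions in convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
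A symmetrized Euler scheme is analysed for uniformly elliptic diffusions with state-dependent coefficients that are obliquely reflected in a convex polyhedron of any dimension. The main geometric hypothesis is Lipschitz continuity of the Skorokhod map. It covers the Harrison--Reiman processes of queueing theory and normal reflection in every convex polyhedron. We prove that, when the time step is reduced in proportion to the distance from the edges, the Wasserstein error is $O(h)$ and the mean number of steps is $O(1/h)$. The rate previously available in this setting was $(h\log(1/h))^{1/2}$. In a bounded polyhedron the estimate is uniform in time and applies to the invariant law. We also show that on a deterministic time grid the scheme has order strictly greater than $1/2$, and that this order can be arbitrarily close to $1/2$.
\end{abstract}

\section{Introduction}

The subject of this paper is weak approximation of reflected stochastic differential equations (RSDEs) in domains with edges and corners. Many of the reflected diffusions that are simulated in practice live in such domains. Queue lengths in an open network converge in heavy traffic to an obliquely reflected Brownian motion in an orthant \cite{HR,Reiman}, and state-dependent rates lead to variable coefficients \cite{MP}. Ranked market capitalizations are modelled by diffusions in polyhedral cones \cite{BFK}. Sampling under linear constraints leads to reflected diffusions in polytopes. Explicit formulas for the laws of these processes are rare.

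Let
\[
G=\{x\in\R^d:\ \varphi_i(x):=\nu_i\cdot x-c_i\ge0,\ i=1,\dots,m\},\qquad |\nu_i|=1,
\]
have non-empty interior, with none of the inequalities redundant. To each facet $F_i=G\cap\{\varphi_i=0\}$ we attach a direction $\eta_i$ with $\eta_i\cdot\nu_i=1$. The points lying on at least two facets form the set $\Sigma$ of \emph{edges}. Consider the RSDE
\begin{equation}\label{rsde}
dX(t)=b(X(t))\,dt+\sigma(X(t))\,dW(t)+\sum_{i=1}^m\eta_i\,dL_i(t),\qquad X(0)=x\in G,
\end{equation}
where $W$ is a standard $d$-dimensional Wiener process, $X$ stays in $G$, and $L_i$ is a non-decreasing process that grows only when $X\in F_i$.

We address three questions.
\begin{itemize}
\item \emph{Can the first weak order of the Euler scheme be retained in the presence of edges and oblique reflection?}

It can, at the usual cost. We give an explicit rule for the time step under which the error is $O(h)$ for all Lipschitz test functions and the mean number of steps is $O(1/h)$ (Theorem~\ref{main}).

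\item \emph{Does the same accuracy hold for ergodic limits?}

In a bounded polyhedron the law after $n$ units of time is within $C(h+e^{-cn})$ of the invariant law (Section~\ref{sec:erg}).

\item \emph{What happens if the time step does not depend on the position?}

The order is then still strictly greater than $1/2$. Already in the quadrant, however, it can be as close to $1/2$ as we please (Theorem~\ref{second}).
\end{itemize}

Earlier methods fall into three groups. The first consists of projection and penalty schemes. In a convex polyhedron the projected Euler scheme has strong error $O((h\log(1/h))^{1/2})$. This was proved by S{\l}omi\'nski \cite{Slom} for normal reflection, and by Lipshutz and Ramanan \cite{LR19} for oblique reflection with a Lipschitz Skorokhod map. Penalization is treated in \cite{Slom13}. The weak order of the projected scheme is only $1/2$, even on a half-line \cite{AGP,CPS}. Budhiraja, Chen and Rubenthaler \cite{BCR} use projection with decreasing steps to compute invariant laws in polyhedral cones. Their rates concern functions of the form $\cA\phi$, where $\cA$ is the generator and $\phi$ is smooth up to the edges and satisfies additional boundary conditions.

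The second group consists of schemes of weak order one. Milstein \cite{Mil} constructed a random walk in local boundary coordinates, and Gobet \cite{Gob} used half-space approximations for co-normal reflection. Bossy, Gobet and Talay \cite{BGT} proved first order for the symmetrized Euler scheme with oblique reflection. Leimkuhler, Sharma and Tretyakov \cite{LST} did so for a symmetrized walk with bounded increments, including Robin problems and ergodic limits. These proofs assume a smooth boundary, and they rely on bounded higher derivatives of the solution of the backward Kolmogorov equation. Such bounds fail at an edge.

The third group consists of adaptive and special-purpose methods. Bayer, Szepessy and Tempone \cite{BST} refine the grid using a computable error expansion. Giles and Ramanan \cite{GR} refine it near the whole boundary within multilevel Monte Carlo. Blanchet and Murthy \cite{BM} sample Harrison--Reiman processes with constant coefficients exactly, but with infinite mean running time. Bras and Kohatsu-Higa \cite{BK} treat normal reflection in planar wedges. Chen and Li \cite{CL} prove convergence, without a rate, of Markov chains to symmetric reflected diffusions in very general domains. To our knowledge, no order above $1/2$ has been proved for any simulation scheme for \eqref{rsde} in the generality of \cite{LR19}.

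Away from $\Sigma$ our walk is the one of \cite{LST}, and we use their splitting of the local error into an Euler term and a term cubic in the overshoot. The new ingredient is an estimate at the edges. A step of length $r$ taken there produces an error of order $r$ times the oscillation, at scale $r$, of the gradient of the Kolmogorov solution. We show that the number of visits to the $r$-neighbourhood of an edge is at most about $r^{-\alpha}$, while the oscillation is at most $r^{\mu}$, with
\[
\alpha<\mu<1 .
\]
We have no formula for either exponent, but only this inequality is needed. It expresses the fact that the more often the process returns to an edge, the faster it forgets a perturbation of its initial point. The constants in our estimates depend on the polyhedron and on the coefficients, and are not explicit.

\section{Numerical method for reflected SDEs in a polyhedron}

We first state the assumptions and then construct the walk. Put $I(x)=\{i:\varphi_i(x)=0\}$. Let $\psi$ be a c\`adl\`ag path with $\psi(0)\in G$. A path $y$ in $G$ solves the \emph{Skorokhod problem} with input $\psi$ if $y=\psi+\sum_i\eta_il_i$, where each $l_i$ is c\`adl\`ag and non-decreasing, $l_i(0)=0$, and $\int 1_{\{y(t)\notin F_i\}}\,dl_i(t)=0$.

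\begin{assumption}\label{A1}
(i) For every input there is a unique solution $y=\Gamma\psi$, and for some $\kappa\ge1$
\[
\sup_{[0,t]}|\Gamma\psi-\Gamma\psi'|\le\kappa\sup_{[0,t]}|\psi-\psi'|\qquad\text{for all }\psi,\ \psi',\ t.
\]
(ii) For every $x\in\partial G$, no convex combination of the vectors $\eta_i$, $i\in I(x)$, is zero.
\end{assumption}

\begin{assumption}\label{A2}
The coefficients $b$ and $\sigma$ are bounded on $\R^d$ together with their derivatives up to order three, and $a=\sigma\sigma^\top$ is uniformly positive definite.
\end{assumption}

Both assumptions are in force throughout. Assumption~\ref{A1} is the standard one for polyhedra. It holds in the orthant when the matrix with columns $\eta_i$ is $\mathrm{Id}-Q$ and the spectral radius of $(|Q_{ij}|)$ is less than one \cite{HR,DI,DR}. It also holds for normal reflection in any convex polyhedron \cite{DI,KV}.

We write $C$ and $c$ for positive constants that are independent of $h$, of the initial point and of the test function. A \emph{dyadic} number is an integer power of $2$. By Picard iteration, \eqref{rsde} has a unique strong solution $X_x$. It is a strong Markov process, and
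\begin{equation}\label{mom}
\E\sup_{s\le t}|X_x(s)-x|^2\le Ct,\qquad \E\sup_{s\le t}|X_x(s)-X_y(s)|^2\le C|x-y|^2,\qquad t\le1 .
\end{equation}

If the input jumps from a point of $G$ to $y\in\R^d$, the solution jumps to the \emph{oblique projection} $\Pi y$. This is the unique point of $G$ for which $\Pi y-y$ is a non-negative combination of the $\eta_i$, $i\in I(\Pi y)$. The map $\Pi$ is $\kappa$-Lipschitz and fixes $G$. In the orthant it is found by solving a linear complementarity problem, as in the projected Euler scheme.

A linear change of time preserves the assumptions, so we take the time horizon to be $1$. Let $\varphi_{(2)}(x)$ be the second smallest of the numbers $\varphi_i(x)$, or $\infty$ if $m=1$. For $z=(t,x)$ put
\[
\rho(z)=\min\{\varphi_{(2)}(x),\sqrt{1-t}\}.
\]
This quantity measures the distance from $z$ to the edges and to the terminal time. For $h\in(0,1]$ we consider two step rules:
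\begin{align}
\Delta(z)&=\max\{h^2,\ h(1-t)^{1/4}\rho(z)\},\label{graded}\\
\Delta(z)&=\max\{h^2,\ h(1-t)^{3/4}\}.\label{determ}
\end{align}
The first is our main rule, and the second gives a deterministic grid. Both satisfy $h^2\le\Delta\le h$ and
\begin{equation}\label{slow}
\Delta(s,y)\le\Delta(t,x)+\sqrt{\Delta(t,x)}\,|y-x|,\qquad s\ge t .
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent vectors, each uniformly distributed on $\{-1,1\}^d$.

\begin{algorithm}\label{alg}\leavevmode
\begin{description}
\item[Step 1.] Put $t_0=0$, $X_0=x$, $k=0$.
\item[Step 2.] Put $z_k=(t_k,X_k)$, $\Delta_k=\min\{\Delta(z_k),1-t_k\}$, $t_{k+1}=t_k+\Delta_k$, and
\[
X'_{k+1}=X_k+\delta_k,\qquad \delta_k=b(X_k)\Delta_k+\sigma(X_k)\sqrt{\Delta_k}\,\xi_{k+1}.
\]
\item[Step 3.] Put $X_{k+1}=\Pi\big(2\Pi X'_{k+1}-X'_{k+1}\big)$.
\item[Step 4.] If $t_{k+1}=1$, put $N=k+1$ and stop. Otherwise increase $k$ by one and go to Step 2.
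\end{description}
\end{algorithm}

\begin{remark}
If $X'_{k+1}\in G$, then $X_{k+1}=X'_{k+1}$. If the step crosses $F_i$ and no other facet is near, then Step 3 is the symmetric reflection
\begin{equation}\label{mirror}
X_{k+1}=X'_{k+1}+2\ell\,\eta_i,\qquad \ell=-\varphi_i(X'_{k+1}).
\end{equation}
The outer projection acts only near $\Sigma$. The step is not reduced near a single facet. The factor $(1-t)^{1/4}$ allows us to treat test functions that are merely Lipschitz.
\end{remark}

The walk stays close to an exact solution of the Skorokhod problem. Below, $\E_k$ denotes conditional expectation given $\xi_1,\dots,\xi_k$, and $z_N=(1,X_N)$.

\begin{lemma}\label{chain}
Let $\Psi(t)=X_k+\sum_{j\ge k,\ t_{j+1}\le t}\delta_j$ for $t\ge t_k$. Then, for $n>k$,
\[
|X_n-\Gamma\Psi(t_n)|\le\kappa(\kappa+1)\max_{k\le j<n}|\delta_j| .
\]
If $n$ is a stopping index with $t_n-t_k\le s$, then $\E_k\max_{k\le j\le n}|X_j-X_k|^2\le Cs$.
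\end{lemma}

\begin{proof}
The vector $v_j=\Pi X'_{j+1}-X'_{j+1}$ satisfies $|v_j|\le(\kappa+1)|\delta_j|$. Replace the jump $\delta_j$ of the input by three successive jumps $\delta_j,-v_j,v_j$. Starting from $X_j$, the solution moves to $\Pi X'_{j+1}$, stays there, and then moves to $X_{j+1}$. Comparison with the input whose jumps at the same times are $\delta_j,0,0$ gives the first claim. The second follows from the first, Assumption~\ref{A1}(i) and Doob's inequality.
\end{proof}

\section{Weak convergence on a finite time interval}

Subsection~\ref{sec:prep} recalls the link with the backward Kolmogorov equation and collects some auxiliary facts. The convergence theorems are stated in Subsection~\ref{sec:thms}. The main one is proved in Subsection~\ref{sec:proof}, apart from a lemma to which Section~\ref{sec:edge} is devoted.

\subsection{Probabilistic representation and auxiliary estimates}\label{sec:prep}

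\paragraph{Geometry.} Hoffman's theorem \cite{Hof} states that if a finite system of linear inequalities is solvable, then a point violating each of them by at most $r$ lies within $Hr$ of the solution set. The constant $H$ depends only on the matrix of the system. We fix one dyadic $H\ge1$ for all systems with normals among the $\pm\nu_i$. Applying the theorem to the system $\varphi_i\ge cr$, $i=1,\dots,m$, we see that $G\cap B(x,r)$ contains a ball of radius $cr$ whenever $x\in G$ and $r\le1$. Here $B(x,r)$ is the open ball.

\paragraph{Steering.} Let $B$ be a non-degenerate Brownian motion and let $\psi$ be a Lipschitz path on $[0,1]$ starting at $x$. The probability that $x+B$ stays within $\eps$ of $\psi$ is bounded below in terms of $\eps$, the Lipschitz constant of $\psi$ and the ellipticity bounds. On that event $\Gamma(x+B)$ stays within $\kappa\eps$ of $\Gamma\psi$. We refer to this fact, and to its Brownian rescalings, as \emph{steering}.

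\begin{lemma}\label{leave}
For each $\theta>0$ there is $\eps>0$ with the following property. For $x\in G$ and $r\le1$, with probability at least $1-\theta$ the process $X_x$ reaches distance $\eps r$ from $\partial G$ before time $r^2$ and before leaving $B(x,r)$.
\end{lemma}

\begin{proof}
On $[0,\lambda^2]$ the process $X_x$ differs from $\Gamma(x+\sigma(x)W)$ by $O(\lambda^2)$ in $L^2$. Steer the latter along the segment from $x$ to the centre of a ball of radius $c\lambda$ in $G\cap B(x,\lambda)$. For small $\lambda$ this shows that $\dist(X_x(\lambda^2),\partial G)\ge c\lambda$ with probability at least $c$. By the Markov property, $n$ successive attempts all fail with probability at most $(1-c)^n$. Choose $n$ large. Then take $\lambda/r$ so small that $n\lambda^2<r^2$ and, by \eqref{mom}, an exit from $B(x,r)$ before time $n\lambda^2$ has probability at most $\theta/2$.
\end{proof}

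\paragraph{The Kolmogorov equation.} Fix a function $f$ on $G$ with $\Lip f\le1$, and put
\[
u(t,x)=\E f(X_x(1-t)),\qquad \cA=\tfrac12\,a:\nabla\nabla+b\cdot\nabla .
\]
Then $u(t+s,X_x(s))$ is a martingale in $s$, and \eqref{mom} gives
\begin{equation}\label{lipu}
|u(t,x)-u(s,y)|\le C(|x-y|+|t-s|^{1/2}).
\end{equation}
For $z=(t,x)$ and $r^2<1-t$, let $Q(z,r)=[t,t+r^2]\times(G\cap B(x,r))$. Write $D^j$ for any derivative of parabolic order $j$, with $\partial_t$ counted twice.

We use the classical solvability theory in a half-space and the following local Schauder estimate \cite[Chapter IV]{LSU}. Suppose that $B(x,r)$ meets at most one hyperplane $\{\varphi_i=0\}$, that $(\partial_t+\cA)v=g(y)$ in $Q(z,r)$, and that $\eta_i\cdot\nabla v=0$ on $F_i$. Then
\begin{equation}\label{schauder}
\sup_{Q(z,r/2)}|D^jv|\le Cr^{-j}\Big(\sup_{Q(z,r)}|v|+r^2\|g\|_{C^3}\Big),\qquad j\le4,
\end{equation}
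and these derivatives are H\"older continuous.

For $t<1$ and $x\notin\Sigma$, the function $u$ is a classical solution of
\begin{equation}\label{pde}
(\partial_t+\cA)u=0\ \text{ in }G,\qquad \eta_i\cdot\nabla u=0\ \text{ on }F_i .
\end{equation}
Indeed, take two concentric balls that meet at most one hyperplane. In the larger ball, $X$ coincides with a diffusion reflected in a half-space. Kill that diffusion at rate $n\chi$, where $\chi\ge0$ is smooth and bounded and vanishes exactly on the closure of the smaller ball. At the killing time, or at time $1$, pay a bounded extension of $u$ from the larger ball that satisfies \eqref{lipu}. The expected payoffs solve half-space problems, and hence satisfy \eqref{pde} in the smaller ball. They converge there to $u$ as $n\to\infty$, because the probability of leaving the larger ball alive tends to zero. Now \eqref{schauder} gives the claim.

All local errors will be expressed through the quantity
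\[
\omega(z,r)=r+\sup\{|\nabla u(z')-\nabla u(z'')|:\ z',z''\in Q(z,r)\text{ off }\Sigma\}.
\]
It is increasing in $r$, and it is bounded by \eqref{lipu}.

\begin{lemma}\label{excess}
Let $p$ be a value of $\nabla u$ in $Q(z,r)$, and write $\omega=\omega(z,r)$.
\begin{enumerate}
\item[(a)] For some $p_0\in\R$ we have $|u(s,y)-p_0-p\cdot y|\le Cr\omega$ on $Q(z,r)$.
\item[(b)] If $F_i$ meets $B(x,r)$, then $|\eta_i\cdot p|\le C\omega$.
\item[(c)] If $\varphi_{(2)}(x)>r$, then $|D^ju|\le Cr^{1-j}\omega$ on $Q(z,r/2)$ for $j=2,3,4$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a fixed time, the oscillation of $u-p\cdot y$ over the convex set $G\cap B(x,r)$ is at most $2r\omega$. Let $\zeta$ be a smooth bump of mass one on an inscribed ball of radius $cr$. We use \eqref{pde} and integrate by parts once, writing $\nabla\nabla u=\nabla(\nabla u-p)$. This gives $|\frac d{ds}\int\zeta u\,dy|\le C(\omega/r+1)\le C\omega/r$, and (a) follows.

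Part (b) follows from the boundary condition, since $F_i\setminus\Sigma$ is dense in $F_i$. For (c), choose $p$ to be a value taken on the facet that meets the ball, if there is one. Then apply \eqref{schauder} to $v=u-p_0-p\cdot y$, for which $g=-b\cdot p$.
\end{proof}

\subsection{Convergence theorems}\label{sec:thms}

For random vectors $Y,Y'$, let $\cW_1(Y,Y')=\sup_{\Lip f\le1}|\E f(Y)-\E f(Y')|$ be the Wasserstein distance between their laws.

\begin{theorem}\label{main}
Under Assumptions~\ref{A1} and \ref{A2}, Algorithm~\ref{alg} with the rule \eqref{graded} satisfies
\[
\cW_1(X_N,X_x(1))\le Ch,\qquad \E N\le C/h,
\]
where $C$ does not depend on $x\in G$ or $h\in(0,1]$.
\end{theorem}

\begin{theorem}\label{second}
Consider Algorithm~\ref{alg} with the rule \eqref{determ}, for which $N\le C/h$.
\begin{enumerate}
\item[(a)] Under Assumptions~\ref{A1} and \ref{A2} there is $\gamma>0$ such that $\cW_1(X_N,X_x(1))\le Ch^{(1+\gamma)/2}$.
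\item[(b)] For every $\eps>0$ there is a Harrison--Reiman process in the quadrant such that, for $x=0$ and all small $h$, we have $\cW_1(X_N,X_x(1))\ge ch^{1/2+\eps}$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} has three parts. Lemma~\ref{onestep} bounds the error of one step in terms of $\omega$. Lemma~\ref{steps} reduces the sum of these errors over a set to the number of visits to that set. Lemma~\ref{key} shows that the number of visits, weighted by $\omega$, decays like a power of the distance from the edges. The lemmas hold for both step rules, and Theorem~\ref{second} is proved in Section~\ref{sec:det}.

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $\Lambda\ge2$ be a large constant, independent of $h$, to be fixed in the next two proofs. To each $z=(t,x)$ with $t<1$ we attach dyadic numbers $R=R(z)$ and $r=r(z)$ by
\[
R<\sqrt{1-t}\le2R,\qquad r<\max\{\rho(z),\Lambda\sqrt{\Delta(z)}\}\le2r .
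\]
Call $z$ \emph{terminal} if $\Lambda\sqrt{\Delta(z)}>\sqrt{1-t}$. The other points are divided into \emph{cells} $S(R,r)$ according to the values of $R$ and $r$. On a non-empty cell,
\begin{equation}\label{cell}
h\le r\le R\le\tfrac12,\qquad \rho(z)\le2r,\qquad \Delta(z)\le4r^2/\Lambda^2 ,
\end{equation}
and $\Delta_k=\Delta(z_k)$ whenever $z_k$ is in the cell.

A point of $S(R,r)$ is \emph{regular} if $\rho(z)>r$. At any other point of the cell, $\Delta(z)>r^2/\Lambda^2$. If $z_k$ is regular, let $\ell_k=\max\{0,-\min_i\varphi_i(X'_{k+1})\}$ be the overshoot. Otherwise put $\ell_k=0$.

\subsubsection{One-step approximation}

\begin{lemma}\label{onestep}
If $z_k\in S(R,r)$, then
\[
|\E_ku(z_{k+1})-u(z_k)|\le C\,\omega(z_k,r)\,\frac{\Delta_k}{r}\Big(\frac{\Delta_k}{r^2}+\frac{\E_k\ell_k}{r}\Big).
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(z_k,r)$. For large $\Lambda$, all the points that occur in Step 3 lie in $B(X_k,r/8)$, and $\Delta_k\le r^2/4$.

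Suppose first that $z_k$ is regular. At most one facet $F_i$ is involved. Extend $u$ across it by a higher-order reflection that preserves the bounds of Lemma~\ref{excess}(c). The moments of $\xi_{k+1}$ up to order three are those of a standard Gaussian vector. Hence Taylor's formula and \eqref{pde} give
\[
|\E_ku(t_{k+1},X'_{k+1})-u(z_k)|\le C\Delta_k^2\max_{2\le j\le4}\sup|D^ju|\le C\Delta_k^2r^{-3}\omega .
\]
If $\ell_k>0$, then by \eqref{mirror} the points $X_{k+1}$ and $X'_{k+1}$ equal $y\pm\ell_k\eta_i$ with $y\in F_i$. Expand both values of $u$ about $y$. The even terms cancel, and the linear term vanishes by \eqref{pde}. Therefore
\[
|u(z_{k+1})-u(t_{k+1},X'_{k+1})|\le C\ell_k^3r^{-2}\omega\le C\ell_k\Delta_kr^{-2}\omega .
\]

Suppose now that $z_k$ is not regular, and take $p$ as in Lemma~\ref{excess}. The vector $X_{k+1}-X'_{k+1}$ has length at most $r$. It lies in the span of those $\eta_i$ whose facets meet $B(X_k,r)$. By part (b) of that lemma, its scalar product with $p$ is $O(r\omega)$. Also $|p\cdot\E_k\delta_k|\le Cr^2\le Cr\omega$. By part (a), the error of the step is $O(r\omega)$. This suffices, because $\Delta_k>r^2/\Lambda^2$.
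\end{proof}

\subsubsection{Lemmas on the number of visits}

For a Borel set $D\subset[0,1)\times G$, let $\cN(D,r)$ be the least number of closed intervals of length $r^2$ that cover $\{t_k:z_k\in D\}$. The minimum is attained by the greedy cover, in which each interval starts at the first visit to $D$ not yet covered. These visits are stopping indices.

\begin{lemma}\label{steps}
If $D\subset S(R,r)$, then
\[
\E\sum_{k:\,z_k\in D}\Big(\frac{\Delta_k}{r^2}+\frac{\ell_k}{r}\Big)\le C\,\E\cN(D,r).
\]
\end{lemma}

\begin{proof}
It suffices to bound, conditionally on the past, the contribution of one interval of the greedy cover. The steps $\Delta_k$ in question add up to at most $2r^2$.

To bound the overshoots we use blocks. A block starts at a regular point $z_k\in D$. It ends at the first index $n$ for which $|X_n-X_k|>r/4$ or $t_n-t_k>\eps r^2$. The next block starts at the first regular point of $D$ with index at least $n$. By \eqref{slow} and \eqref{cell}, all time steps in a block are at most $Cr^2/\Lambda$. We choose $\eps$ small and then $\Lambda\ge1/\eps$ large. Then a block stays in $B(X_k,r/2)$ and lasts at most $C\eps r^2<r^2$. By Lemma~\ref{chain}, it lasts longer than $\eps r^2$ with conditional probability at least $1/2$. Hence the mean number of blocks that start in our interval is at most $2(1/\eps+1)$.

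Within a block only one facet $F_i$ can be met, so \eqref{mirror} gives
\[
2\sum_{k\le j<n}\ell_j\le\varphi_i(X_n)-\varphi_i(X_k)-\sum_{k\le j<n}\nu_i\cdot\delta_j .
\]
By optional stopping, the conditional mean of the right-hand side is at most $Cr$.
\end{proof}

\begin{lemma}\label{key}
There is $\gamma\in(0,1)$ such that each cell $S(R,r)$ can be partitioned into finitely many Borel sets $D$ for which
\[
\sum_D\Big(\frac rR+\sup_{z\in D}\omega(z,r)\Big)\,\E\cN(D,r)\le C\Big(\frac rR\Big)^\gamma .
\]
The constants $\gamma$ and $C$ do not depend on $R$, $r$, $h$, $f$ or the initial point.
\end{lemma}

Lemma~\ref{key} is proved in Section~\ref{sec:edge}.

\subsubsection{Summation of the local errors}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $N\le h^{-2}+1$, we have
\[
\E f(X_N)-u(0,x)=\E\sum_{k<N}\big(\E_ku(z_{k+1})-u(z_k)\big).
\]
Both step rules satisfy $\Delta\le\max\{h^2,h(1-t)^{3/4}\}$. So $1-t\le\Lambda^8h^2$ at every terminal point. All steps except the last have length at least $h^2$, and thus at most $C$ steps start from terminal points. By \eqref{lipu}, each of them contributes $O(h)$.

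Let $\bar\Delta(R,r)$ be the supremum of $\Delta$ over $S(R,r)$. Lemmas~\ref{onestep}--\ref{key} give, for either rule,
\begin{equation}\label{total}
|\E f(X_N)-u(0,x)|\le Ch+C\sum_{R,r}\frac{\bar\Delta(R,r)}{r}\Big(\frac rR\Big)^\gamma ,
\end{equation}
where the sum runs over the non-empty cells.

For the rule \eqref{graded}, on $S(R,r)$ we have
\begin{equation}\label{twoside}
chR^{1/2}r\le\Delta(z)\le h^2+3hR^{1/2}r .
\end{equation}
At a point that is not regular, the lower bound follows from $\Delta>r^2/\Lambda^2$ and $r\ge h$. We sum over dyadic $r\in[h,R]$, and then over dyadic $R\in[h,1/2]$. The sum in \eqref{total} is at most
\[
C\sum_R\big(h(h/R)^\gamma+hR^{1/2}\big)\le Ch .
\]

It remains to count the steps. By \eqref{twoside} and Lemmas~\ref{steps} and \ref{key}, the mean number of steps taken from $S(R,r)$ is at most
\[
\frac{Cr^2}{hR^{1/2}r}\sum_D\E\cN(D,r)\le\frac Ch\,R^{1/2}\Big(\frac rR\Big)^\gamma .
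\]
The sum over all cells is at most $C/h$.
\end{proof}

\section{Behaviour near the edges}\label{sec:edge}

In this section we prove Lemma~\ref{key}. Subsection~\ref{sec:cone} treats reflected Brownian motion in a tangent cone, where the exponents of visiting and of forgetting are compared. Subsection~\ref{sec:transfer} transfers the result to the function $u$ and to the walk. Subsection~\ref{sec:keyproof} combines the estimates for edges of different dimensions.

\subsection{Reflected Brownian motion in a tangent cone}\label{sec:cone}

Call $I$ an \emph{edge set} if $I=I(y)$ for some $y\in\Sigma$. Fix an edge set, labelled $I=\{1,\dots,n\}$, and a positive definite matrix $a_0$. In this subsection the constants may depend on $I$ and $a_0$. Put
\[
K=\{x:\nu_i\cdot x\ge0,\ i\in I\},\qquad V=\operatorname{span}\{\eta_i:i\in I\}.
\]
Let $\|x\|$ be the length of the orthogonal projection of $x$ onto $\operatorname{span}\{\nu_i:i\in I\}$. The dimension $d_I$ of this span is at least two.

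Any bounded path can be scaled down into a neighbourhood of $y$ in which $G$ coincides with $y+K$. Hence the Skorokhod problem in $K$ satisfies Assumption~\ref{A1} with the same $\kappa$. Let $\Gamma_K$ and $\Pi_K$ be its solution map and its projection. Put $Z_x=\Gamma_K(x+B)$, where $B$ is a Brownian motion with covariance $a_0$. This process has Brownian scaling, and Lemma~\ref{leave} applies to it. Its projection onto the span of the $\nu_i$ is a Markov process in a pointed cone.

\subsubsection{Contraction along tours}

Let $Z$ be a continuous solution of the Skorokhod problem in $K$. We call $[s,t]$ a \emph{tour with $j$ rounds} if there are times $s=s_0<\dots<s_{nj}=t$ such that:
\begin{itemize}
\item each $Z(s_l)$ is in the interior of $K$;
\item during $[s_{l-1},s_l]$ the path meets only the facet $i_l\equiv l \pmod n$, and receives a non-zero push there.
\end{itemize}
Tours with any number of rounds exist. The input can travel through the interior to a relative interior point of facet $i$, move by $-\eta_i$, during which the solution stays put, and then return to the interior. A tour remains a tour under small uniform perturbations of the input.

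Products of the oblique projections $P_iv=v-(\nu_i\cdot v)\eta_i$ are a familiar tool in the study of Skorokhod maps \cite{DI,KV,LR18}. We need the following consequence of the Lipschitz property.

\begin{lemma}\label{tour}
There is $j$ with the following property. Let $[s,t]$ be a tour with $j$ rounds for $Z$, and let $Z'$ be a solution with the same input increments. If $Z'(s)-Z(s)$ lies in $V$ and is small enough, then
\[
|Z'(t)-Z(t)|\le(2\kappa)^{-1}|Z'(s)-Z(s)| .
\]
\end{lemma}

\begin{proof}
Consider a tour with an arbitrary number $j$ of rounds, and let $\psi$ be the input. The push during $[s_{l-1},s_l]$ equals
\[
\max_{s_{l-1}\le s'\le s_l}\big(-\nu_{i_l}\cdot(Z(s_{l-1})+\psi(s')-\psi(s_{l-1}))\big)>0,
\]
and the maximum is attained only at contact times.

Given numbers $e_l\in[-1,1]$, choose a continuous path $\chi$ with $|\chi|\le1$ that vanishes at every $s_l$ and equals $e_l\nu_{i_l}$ near the contact times in $[s_{l-1},s_l]$. Add $\eps\chi$ to the input, and shift the initial point by $w_0$. For small $\eps$ and $w_0$, the formula for the push shows that the differences $w_l$ of the two solutions at the times $s_l$ satisfy
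\begin{equation}\label{linear}
w_l=P_{i_l}w_{l-1}-\eps e_l\eta_{i_l}.
\end{equation}

Put $P=P_n\cdots P_1$ and $v_i=P_n\cdots P_{i+1}\eta_i$. Take $w_0=0$, and $e_l=0$ unless $i_l=i$. The Lipschitz property gives $|w_{nj}|\le\kappa\eps$. By \eqref{linear}, this means that $|\sum_{k<j}\pm P^kv_i|\le\kappa$ for all choices of signs and all $j$. Hence $\sum_k|P^kv_i|<\infty$.

The vectors $v_i$ span $V$, since $v_i-\eta_i\in\operatorname{span}\{\eta_{i+1},\dots,\eta_n\}$. So $P^j\to0$ on $V$. Choose $j$ such that the norm of $P^j$ on $V$ is at most $(2\kappa)^{-1}$, and use \eqref{linear} with $\eps=0$.
\end{proof}

From now on, a tour has this number of rounds. Let $J(t)\in[0,\infty]$ be the supremum of the number of non-overlapping tours of $Z_x$ in $[0,t]$. Two solutions with the same input increments that initially differ by an element of $V$ always do so. Their distance is multiplied by at most $\kappa$ between tours, and by at most $(2\kappa)^{-1}$ on a tour. Therefore, for $x$ in the interior of $K$ and $v\in V$,
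\begin{equation}\label{deriv}
\limsup_{\eps\to0}\frac{|Z_{x+\eps v}(t)-Z_x(t)|}{|\eps|}\le\kappa\,2^{-J(t)}|v| .
\end{equation}

\subsubsection{Comparison of the two exponents}

\begin{lemma}\label{gap}
There are $\alpha\in[0,1)$ and $\alpha'>\alpha$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\beta>\alpha$, $R\ge1$ and $x\in K$. The mean number of unit intervals needed to cover $\{t\le R^2:\|Z_x(t)\|\le1\}$ is at most $C_\beta R^\beta$.
\item[(b)] If $\mu<\alpha'$ and $x\in K$, then $\liminf_{t\to\infty}t^{\mu/2}\,\E_x2^{-J(t)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_R$ be the first time at which $\|Z\|\ge R$, and let $\varsigma$ be the first time at which $\|Z\|\le1$. For dyadic $R\ge4$ put
\[
g_R(x)=\Pb_x(\tau_R<\varsigma),\qquad g_*(R)=\inf_{\|x\|=2}g_R(x),\qquad \alpha=\limsup_{R\to\infty}\frac{\log(1/g_*(R))}{\log R}.
\]
These quantities, and the tours, depend only on the projection of $Z$. So we identify points that have the same projection. Fix an interior point $e$ of $K$ with $\|e\|=1$.

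\emph{Step 1: a Harnack inequality.} We claim that
\begin{equation}\label{carleson}
\sup_{\|x\|=r}g_R(x)\le Cg_R(re),\qquad 2\le r\le R/2 .
\end{equation}
The argument is the usual one for estimates of Carleson type \cite{CFMS}. The function $g(y)=g_R(ry)$ is bounded, non-negative and harmonic for $Z$ in the shell $1/2<\|y\|<2$. Suppose that $3/4\le\|y\|\le5/4$ and $\dist(y,\partial K)\ge s$, where $s\le1/2$. A chain of $O(\log(1/s))$ interior Harnack inequalities gives $g(y)\le Cs^{-k}g(e)$, with a fixed $k$.

Let $m(s)$ be the supremum of $g$ over the set where $|\,\|y\|-1|\le1/4-s$. Optional stopping and Lemma~\ref{leave}, with $\theta=2^{-k-1}$, give
\[
m(2s)\le2^{-k-1}m(s)+Cs^{-k}g(e),\qquad s\le1/8 .
\]
We iterate along $s=1/8,1/16,\dots$ and use $m\le1$. This yields $m(1/4)\le Cg(e)$, which is \eqref{carleson}.

Now let $\|x\|=r$. By steering, there is an event $\cE$ of probability at least $c$, determined by time $r^2$, with the following properties. On $\cE$ the process stays in the shell $3r/4<\|Z\|<3r/2$ up to time $r^2$, makes a tour, and ends in a small interior ball about $re$. On that ball $g_R\ge cg_R(re)$. Together with \eqref{carleson}, this gives
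\begin{equation}\label{gain}
g_R(x)\ge\E_x[g_R(Z(r^2));\cE]\ge c\sup_{\|y\|=r}g_R(y).
\end{equation}
In particular, $g_R\le Cg_*(R)$ on $\{\|x\|=2\}$.

\emph{Step 2: proof of (b).} Fix $R$, and put
\[
\Phi(x)=\E_x2^{-J(\tau_R)},\qquad M=\sup_{\|x\|\le1}\Phi(x),\qquad \Theta(r)=\sup_{\|x\|=r}\frac{(\Phi(x)-M)^+}{g_R(x)} .
\]
Clearly $\Theta(R)\le1$. Let $\|x\|=r$ with $2\le r\le R/2$, and let $\tau=\tau_{2r}\wedge\varsigma$. At time $\tau$ we have $\Phi\le M+\Theta(2r)g_R$. On $\cE$ a tour is completed before $\tau$, and $\tau>r^2$. The strong Markov property and \eqref{gain} give
\begin{align*}
\Phi(x)&\le\E_x\big[2^{-1_{\cE}}\Phi(Z(\tau))\big]\\
&\le M+\Theta(2r)\Big(g_R(x)-\tfrac12\E_x[g_R(Z(r^2));\cE]\Big)\le M+(1-c)\Theta(2r)g_R(x).
\end{align*}
Thus $\Theta(r)\le(1-c)\Theta(2r)$, and so $\Theta(2)\le CR^{-\gamma_0}$ for some $\gamma_0>0$. Consequently
\[
\sup_{\|x\|=2}\Phi(x)\le M+CR^{-\gamma_0}g_*(R).
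\]
On the other hand, from any point with $\|x\|\le1$ the process can be steered through a tour before $\tau_2$. Hence $M\le(1-c)\sup_{\|x\|=2}\Phi(x)$. The two inequalities imply
\begin{equation}\label{forget}
M\le CR^{-\gamma_0}g_*(R).
\end{equation}

Steering also shows that $\Pb_x(\tau_R>t)\le Ce^{-ct/R^2}$. For $\|x\|\le1$ and $t=R^{2+\eps}$ we obtain
\[
\E_x2^{-J(t)}\le CR^{-\gamma_0}g_*(R)+Ce^{-cR^\eps}.
\]
By the definition of $\alpha$, we have $g_*(R)\le R^{-\alpha+\eps}$ for infinitely many $R$. As $\eps$ is arbitrary, (b) holds with $\alpha'=\alpha+\gamma_0$. Scaling removes the restriction $\|x\|\le1$. The finiteness of $\alpha$ is proved in Step 4.

\emph{Step 3: proof of (a).} Choose a dyadic $R'\le CR$ so large that, starting from $\|Z\|=R'$, the process avoids $\{\|Z\|\le1\}$ for time $R^2$ with probability at least $1/2$. Consider an interval of the greedy cover. With conditional probability at least $cg_*(R')$, the process reaches $\|Z\|=2$ during this interval, then reaches $\|Z\|=R'$ without returning to $\{\|Z\|\le1\}$, and then stays away for time $R^2$. In that case the interval is the last one. So the mean number of intervals is at most $C/g_*(R')\le C_\beta R^\beta$.

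\emph{Step 4: $\alpha<1$.} This is a quantitative form of the fact that the pushing does not charge the edges \cite{RW}. No convex combination $v$ of the $\eta_i$, $i\in I$, belongs to $-K$. Otherwise $v\ne0$ by Assumption~\ref{A1}(ii), and the input $\psi(t)=-tv$ would have the two solutions $\psi$ and $0$.

By separation there is a vector $w$ with $w\cdot\eta_i>0$ for $i\in I$, and $w\cdot x\ge0$ on $K$. After adding a small multiple of $\sum_{i\in I}\nu_i$, we also have $c\|x\|\le w\cdot x\le C\|x\|$ on $K$. Let $|x|_*$ be the length of the projection of $x$, measured in the Euclidean norm for which the projection of $B$ is a standard Brownian motion. For $\beta\in[1/2,1)$ put
\[
U(x)=(w\cdot x)^\beta+A(1-\beta)|x|_*^\beta .
\]
On $K\cap\{\|x\|>0\}$ we have
\begin{align*}
a_0:\nabla\nabla U&=\beta(1-\beta)\big(A(\beta+d_I-2)|x|_*^{\beta-2}-(w\cdot a_0w)(w\cdot x)^{\beta-2}\big),\\
\eta_i\cdot\nabla U&\ge\beta\big(c-CA(1-\beta)\big)\|x\|^{\beta-1}.
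\end{align*}
Since $d_I\ge2$, the first expression is non-negative for a large $A$ that does not depend on $\beta$. The second is then positive for $\beta$ close to $1$. So $U(Z)$ is a submartingale up to time $\tau_R\wedge\varsigma$.

Choose $r_1>2$ such that $U\ge1+\sup_{\|y\|=1}U(y)$ on $\{\|x\|=r_1\}$. On this set, optional stopping gives $g_R\ge cR^{-\beta}$ for large $R$. The set can be reached from $\{\|x\|=2\}$ before $\varsigma$ by steering. Thus $g_*(R)\ge cR^{-\beta}$, and $\alpha\le\beta<1$.
\end{proof}

\subsubsection{A Liouville theorem}

\begin{lemma}\label{liouville}
Let $0<\mu<\min\{1,\alpha'\}$, and let $v$ be continuous on $[0,\infty)\times K$. Suppose that, for every $L\ge1$, on the set $\{t\le L^2,\ |x|\le L\}$ we have $|v|\le CL^{1+\mu}$ and $v$ is $CL^\mu$-Lipschitz in $x$. Suppose also that $v(t+s,Z_x(s))$ is a martingale in $s$ for all $(t,x)$. Then $v(t,x)=p_0+p\cdot x$ with $p\perp V$.
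\end{lemma}

\begin{proof}
In the interior of $K$, the function $v$ is smooth and solves $\partial_tv+\frac12a_0:\nabla\nabla v=0$. Fix an interior point $(t,x)$. Apply the martingale property at $x$ and at $x+\eps\eta_i$, and let $\eps\to0$. Using \eqref{deriv}, Fatou's lemma and H\"older's inequality, we get for $s\ge1$ and any $\theta\in(0,1)$
\[
|\eta_i\cdot\nabla v(t,x)|\le C_{t,x}\,\E_x\big[2^{-J(s)}(\sqrt s+|Z(s)|)^\mu\big]\le C_{t,x,\theta}\,s^{\mu/2}\big(\E_x2^{-J(s)}\big)^{\theta}.
\]
Take $\theta$ with $\mu/\theta<\alpha'$. Lemma~\ref{gap}(b) shows that $\eta_i\cdot\nabla v=0$ for every $i\in I$. As $K$ is convex, $v(t,\cdot)$ takes equal values at any two points of $K$ that differ by an element of $V$.

Since $\Pi_Ky-y\in V$, we have $K+V=\R^d$. Adding an interior point of $K$, we see that also $\operatorname{int}K+V=\R^d$. So $\tilde v(t,y)=v(t,\Pi_Ky)$ is, near every $y$, a translate of $v$ near an interior point. Thus $\tilde v$ solves the heat equation above in $[0,\infty)\times\R^d$, and it grows at most like $L^{1+\mu}$. Interior estimates bound $\nabla\nabla\tilde v$ and $\partial_t\tilde v$ at any given point by $CL^{\mu-1}$ for all large $L$. Hence these derivatives vanish.
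\end{proof}

\subsection{Variable coefficients and the random walk}\label{sec:transfer}

Let $r\le R$ be dyadic. We say that $z=(t,x)$ is \emph{$(I,r,R)$-located} if
\[
R^2<1-t,\qquad \varphi_i(x)\le2r\ \text{ for }i\in I,\qquad \varphi_j(x)\ge R\ \text{ for }j\notin I .
\]
Suppose that $I$ is an edge set. By Hoffman's theorem, $x$ then lies within $2Hr$ of a point $\bar x\in\bigcap_{i\in I}F_i$. In the ball $B(\bar x,R-2Hr)$, the set $G$ coincides with $\bar x+K$. We keep the notation $K$, $V$, $Z$, $\alpha$, $\alpha'$ for the objects attached to $I$ and $a_0$.

We begin with a local gradient estimate.

\begin{lemma}\label{grad}
For each $\theta>0$ there is $C_\theta$ with the following property. Let $v(s,y)=u(s,y)-p_0-p\cdot y$, where $p\cdot\eta_i=0$ for every facet $F_i$ that meets $B(x,r)$. Then
\[
\sup_{Q(z,r/2)}|\nabla v|\le\theta\sup_{Q(z,r)}|\nabla v|+C_\theta\Big(r^{-1}\sup_{Q(z,r)}|v|+r|p|\Big).
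\]
\end{lemma}

\begin{proof}
Let $(s,y)\in Q(z,r/2)$ with $y$ in the interior of $G$, and let $y'$ be close to $y$. Run $X_y$ and $X_{y'}$ with the same Wiener process. Let $\tau$ be the first time at which one of the following occurs:
\begin{itemize}
\item $X_y$ is at distance at least $\eps r$ from $\partial G$;
\item $X_y$ leaves $B(y,r/4)$, or the time reaches $r^2/16$;
\item $|X_y-X_{y'}|\ge\eps r/2$.
\end{itemize}
By Lemma~\ref{leave} and \eqref{mom}, we can choose $\eps\le1/8$ so that the first alternative has probability at least $1-\theta^2$ for all $y'$ close to $y$. Because $p$ annihilates the pushes,
\begin{align*}
v(s,y)-v(s,y')&=\E\big[v(s+\tau,X_y(\tau))-v(s+\tau,X_{y'}(\tau))\big]\\
&\quad+\E\int_0^\tau p\cdot\big(b(X_y)-b(X_{y'})\big)\,ds' .
\end{align*}
The integral contributes at most $Cr^2|p||y-y'|$. Under the first alternative, the segment joining the two endpoints is at distance at least $\eps r/2$ from $\partial G$. On it, \eqref{schauder} gives $|\nabla v|\le C_\eps(r^{-1}\sup|v|+r|p|)$. By \eqref{mom} and the Cauchy--Schwarz inequality, the complementary event contributes at most $C\theta|y-y'|\sup_{Q(z,r)}|\nabla v|$. It remains to let $y'\to y$ and to rename $\theta$.
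\end{proof}

The next proof follows the method of deriving regularity from a Liouville theorem by blow-up \cite{Simon,Serra}.

\begin{lemma}\label{decay}
Let $I$ be an edge set, and let $0<\mu<\min\{1,\alpha'\}$. There are $\eps>0$ and $C$ such that
\[
\omega(z,r)\le C(r/R)^\mu\,\omega(z,R)
\]
whenever $z=(t,x)$ is $(I,r,R)$-located and $|a(x)-a_0|<\eps$.
\end{lemma}

\begin{proof}
We claim that the following holds for some $\eps>0$. Suppose that $z$ is $(I,\lambda,R)$-located, that $\lambda\le\eps R$, and that $|a(x)-a_0|<\eps$. Then
\begin{equation}\label{improve}
\omega(z,\lambda/2)\le\frac M2,\qquad\text{where } M=\max_{\lambda\le\lambda'\le R}(\lambda/\lambda')^\mu\,\omega(z,\lambda')
\end{equation}
and the maximum is over dyadic $\lambda'$. Granting this, the maximum of $(\lambda')^{-\mu}\omega(z,\lambda')$ over $[\lambda,R]$ does not increase as $\lambda$ decreases from about $\eps R$ to $r$. The lemma then follows from the monotonicity of $\omega$.

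Suppose that \eqref{improve} fails along a sequence with $\eps\to0$. The function $f$ may vary along the sequence, and we omit the index. We have $M\le C$ and $M\ge(\lambda/R)^\mu R$. Hence $\lambda/M\le(\lambda/R)^{1-\mu}\to0$.

Take $\bar x\in\bigcap_{i\in I}F_i$ with $|\bar x-x|\le2H\lambda$. Let $p$ be the orthogonal projection onto $V^\perp$ of a value of $\nabla u$ in $Q(z,\lambda)$. Every facet with index in $I$ meets $B(x,4H\lambda)$. By Lemma~\ref{excess}(b), the projection therefore changes that value by at most $CM$. It follows that
\[
|\nabla u-p|\le CL^\mu M\quad\text{on }Q(z,L\lambda),\qquad 1\le L\le R/\lambda .
\]
Put
\[
v(s,y)=\frac{u(t+\lambda^2s,\bar x+\lambda y)-u(t,\bar x)-\lambda\,p\cdot y}{\lambda M}.
\]
These functions are defined on sets that exhaust $[0,\infty)\times K$. By Lemma~\ref{excess}(a), they satisfy the growth bounds of Lemma~\ref{liouville} there. The same lemma, applied to small cylinders, shows that they are locally uniformly $1/2$-H\"older in time. Along a subsequence, $v\to v_\infty$ locally uniformly and $\sigma(\bar x)\to\sigma_0$, where $\sigma_0\sigma_0^\top=a_0$.

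Consider the rescaled diffusion $Y(s)=(X_{\bar x+\lambda y}(\lambda^2s)-\bar x)/\lambda$. By the Lipschitz property of the Skorokhod map, it converges in law to $Z_y$, uniformly on bounded time intervals. Stop $Y$ when it leaves a fixed ball. Since $p\perp V$, the process $v(s_0+s,Y(s))$ is then a martingale plus a term of size at most $Cs\lambda/M$, which tends to zero. So $v_\infty(s_0+s,Z_y(s))$ is a local martingale, and by the growth bound it is a martingale. Lemma~\ref{liouville} and $v(0,0)=0$ give $v_\infty(s,y)=p_\infty\cdot y$ with $p_\infty\perp V$.

The vector $\hat p=p+Mp_\infty$ is bounded and orthogonal to $V$. On $Q(z,\lambda)$ we have $|\nabla u-\hat p|\le CM$, and $u$ differs by $o(\lambda M)$ from an affine function of slope $\hat p$. Only facets with index in $I$ meet $B(x,\lambda)$. Lemma~\ref{grad} now yields
\[
\omega(z,\lambda/2)\le C\theta M+C_\theta\big(o(M)+\lambda\big).
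\]
For small $\theta$ this is eventually less than $M/2$, which is a contradiction.
\end{proof}

\begin{lemma}\label{count}
Let $I$ be an edge set, and let $\beta>\alpha$. There are $\eps>0$ and $C$ with the following property. Suppose that every $z=(t,x)\in D$ is $(I,r,R)$-located and satisfies $|a(x)-a_0|<\eps$ and $\Delta(z)\le r^2$. Then
\[
\E\cN(D,r)\le C(R/r)^\beta\,\E\cN(D,R).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{gap}(a) and scaling, there is a dyadic $\theta<1$ such that the mean number of intervals of length $\theta^2$ needed to cover
\[
T_\theta=\{s\le1:\|Z_0(s)\|\le\theta\}
\]
is strictly less than $\theta^{-\beta}$.

We claim that the following holds for some $\eps>0$. Let $r/\eps\le\lambda\le\eps R$, and start the walk at $(t,x)\in D$. Then the mean number of intervals of length $(\theta\lambda)^2$ needed to cover its visits to $D$ during $[t,t+\lambda^2]$ is at most $\theta^{-\beta}$.

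Suppose that this fails along a sequence with $\eps\to0$. Centre the walk at $\bar x$, divide space by $\lambda$ and elapsed time by $\lambda^2$, and interpolate it by a step function. The initial point tends to $0$. While the rescaled walk stays in a bounded set, the following hold:
\begin{itemize}
\item its domain coincides with $K$;
\item its time steps are $O(r/\lambda)$, by \eqref{slow};
\item its drift is $O(\lambda)$, and its covariance matrix tends to $a_0$.
\end{itemize}
Stop the walk on leaving a large ball. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, its input converges in law to $B$ up to that time. By Lemma~\ref{chain}, the walk converges to $Z_0$. Letting the ball grow, we obtain convergence in law in the uniform norm on $[0,1]$, and we may assume that it is almost sure.

At a visit to $D$, the rescaled position satisfies $\|\cdot\|\le Cr/\lambda\to0$. So eventually all the visit times lie in $T_\theta$. The covering numbers are bounded by $\theta^{-2}$, and Fatou's lemma gives a contradiction. The claim is proved.

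Apply the claim at the start of each interval of the greedy cover at scale $\lambda$. This gives
\[
\E\cN(D,\theta\lambda)\le\theta^{-\beta}\,\E\cN(D,\lambda),\qquad r/\eps\le\lambda\le\eps R .
\]
We iterate this along $\lambda=\theta^kR$. A bounded number of scales remain at the two ends, and for these we use the trivial bound $\cN(D,\lambda')\le(\lambda/\lambda')^2\cN(D,\lambda)$ for dyadic $\lambda'\le\lambda$.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}\label{sec:keyproof}

For each matrix $a_0$ in the closure of $a(G)$ and each edge set $I$, Lemma~\ref{gap} allows us to choose exponents with
\[
\alpha<\beta<\mu<\min\{1,\alpha'\}.
\]
Let $\eps(a_0)$ be a radius that works in Lemmas~\ref{decay} and \ref{count} for all edge sets. By compactness, finitely many of the balls $\{|a-a_0|<\eps(a_0)\}$ cover $a(G)$. Choose $\gamma\in(0,1/4]$ such that $\mu-\beta\ge2\gamma$ for all the finitely many exponents involved.

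The conclusions of the two lemmas also hold, with $\beta=0$ and $\mu=1/2$, when $|I|\ge2$ and $I$ is not an edge set. Indeed, in that case the existence of an $(I,r,R)$-located point $(t,x)$ forces $R\le Cr$, as we now check. If $\bigcap_{i\in I}F_i$ is empty, then $\max_{i\in I}\varphi_i\ge c$ on $G$, and so $r\ge c$. If it is not empty, it contains a point $\bar x$ within $2Hr$ of $x$. As $I$ is not an edge set, $\bar x$ lies on some $F_j$ with $j\notin I$. Then $R\le\varphi_j(x)\le2Hr$.

Now consider a cell $S(R,r)$. Its time range has length $3R^2$, so $\cN(D,R)\le3$ for each of its subsets $D$. This settles the case $r=R$. Let $r<R$. Then $\rho(z)\le2r<\sqrt{1-t}$ on the cell, and hence $\varphi_{(2)}(x)\le2r$.

For each $i$, let $r_i$ be the dyadic number with $r_i<\varphi_i(x)\le2r_i$, truncated to the interval $[r,R]$. We put $r_i=r$ if $\varphi_i(x)=0$. Partition the cell according to the vector $(r_1,\dots,r_m)$ and to the first ball of our cover that contains $a(x)$. There are at most $C(1+\log(R/r))^m$ pieces.

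Fix a piece $D$. Let $r=\lambda_0<\dots<\lambda_k=R$ be the distinct numbers among $r,r_1,\dots,r_m,R$, so that $k\le m+1$. For $l<k$ put $I_l=\{i:r_i\le\lambda_l\}$. Then $|I_l|\ge2$, and every point of $D$ is $(I_l,\lambda_l,\lambda_{l+1})$-located. Moreover, $\Delta\le r^2$ on $D$ by \eqref{cell}. Let $\beta_l$ and $\mu_l$ be the exponents attached to $I_l$. Applying Lemmas~\ref{decay} and \ref{count} $k$ times, and using $\mu_l<1$, we obtain
\[
\frac rR+\sup_{z\in D}\omega(z,r)\le C\prod_{l<k}\Big(\frac{\lambda_l}{\lambda_{l+1}}\Big)^{\mu_l},\qquad
\E\cN(D,r)\le C\prod_{l<k}\Big(\frac{\lambda_l}{\lambda_{l+1}}\Big)^{-\beta_l}.
\]
The product of the two bounds is at most $C(r/R)^{2\gamma}$. The sum over the pieces is therefore at most $C(r/R)^\gamma$. This proves Lemma~\ref{key}, and completes the proof of Theorem~\ref{main}.\qed

\section{Approximating ergodic limits}\label{sec:erg}

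To simulate over a long time we repeat Algorithm~\ref{alg} with the rule \eqref{graded}, starting each run from the output of the previous one. Let $X^{(n)}$ be the output of the $n$-th run. The mean total number of steps is at most $Cn/h$.

\begin{theorem}\label{ergodic}
Let Assumptions~\ref{A1} and \ref{A2} hold, and let $G$ be bounded. Then \eqref{rsde} has a unique invariant law $\pi$. If $X_\infty$ has law $\pi$, then for all $n$ and $x$
\[
\cW_1(X^{(n)},X_x(n))\le Ch,\qquad \cW_1(X^{(n)},X_\infty)\le C(h+e^{-cn}),
\]
where $C$ and $c$ do not depend on $n$, $x$ or $h$.
\end{theorem}

\begin{proof}
Let $T$ and $T_h$ be the unit-time transition operators of the diffusion and of the walk. By Lemma~\ref{leave}, with probability at least $1/2$ the diffusion reaches a fixed compact subset of the interior of $G$ by time $1/4$. From that subset, the transition density of the diffusion killed at $\partial G$ is bounded below on a fixed ball, for times in $[3/4,1]$. So $T$ satisfies Doeblin's condition. This gives the existence and uniqueness of $\pi$, and the bound $\osc(T^jf)\le Ce^{-cj}\Lip f$.

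We apply Lemma~\ref{grad} with $t=0$, $r=1/2$, $p=0$ and a small $\theta$. Together with \eqref{lipu} and homogeneity in $f$, it gives
\begin{equation}\label{smooth}
\Lip(Tf)\le\tfrac12\Lip f+C\osc f .
\end{equation}
Hence $\sum_{j\ge0}\Lip(T^jf)\le C\Lip f$. By Theorem~\ref{main},
\[
\sup_G|T_h^nf-T^nf|\le\sum_{j<n}\sup_G|(T_h-T)T^jf|\le Ch\sum_{j<n}\Lip(T^jf)\le Ch\Lip f .
\]
This is the first estimate. The second follows from it and from the decay of $\osc(T^nf)$.
\end{proof}

\begin{remark}
Inequality \eqref{smooth} does not require $G$ to be bounded. In an unbounded polyhedron the same sum gives $|T_h^nf-T^nf|\le Cnh(\Lip f+\sup|f|)$. If the diffusion is exponentially ergodic, then $n$ of order $\log(1/h)$ approximates the invariant expectation of a bounded Lipschitz function with error $O(h\log(1/h))$.
\end{remark}

\section{The scheme on a deterministic grid}\label{sec:det}

In this section we use the rule \eqref{determ} and prove Theorem~\ref{second}. The bound $N\le C/h$ follows from the integrability of $(1-t)^{-3/4}$.

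\subsection{Upper bound}

On $S(R,r)$ the step is comparable with $\Delta_R=\max\{h^2,hR^{3/2}\}$. The cell is empty unless $r\ge c\sqrt{\Delta_R}$. Summing first over $r$, we see that the sum in \eqref{total} is at most
\[
C\sum_{h\le R\le1/2}\sqrt{\Delta_R}\,\Big(\frac{\sqrt{\Delta_R}}R\Big)^\gamma
\le C\sum_{h\le R\le1/2}\Big(h\Big(\frac hR\Big)^\gamma+h^{(1+\gamma)/2}R^{(3-\gamma)/4}\Big)\le Ch^{(1+\gamma)/2}.
\]
This proves part (a).

\subsection{Lower bound}

Let $G=\R_+^2$, $x=0$ and $q\in[0.9,1)$. Take
\[
\eta_1=(1,-q),\qquad \eta_2=(-q,1),\qquad b=0,\qquad \sigma=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Then $\sigma\xi_k$ is uniformly distributed on $\{\pm e_1,\pm e_2\}$, and $\cA=\frac14(\partial_1^2+\partial_2^2)$. Put $|y|_q^2=y_1^2+2qy_1y_2+y_2^2$. In this Euclidean norm $\eta_i$ is normal to $F_i$, so $\Pi$ is the nearest-point projection onto the cone $G$. Therefore $|2\Pi y-y|_q=|y|_q$, and
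\[
|\Pi(2\Pi y-y)|_q^2=|y|_q^2-\mathcal D(y),\qquad \mathcal D(y)=\dist_q(2\Pi y-y,G)^2 .
\]
We call $\mathcal D(X'_{k+1})$ the \emph{loss} at step $k$. It\^o's formula gives $\E|X_0(1)|_q^2=1$, where $X_0(\cdot)$ is the diffusion started at $0$. Also $\E_k|X'_{k+1}|_q^2=|X_k|_q^2+\Delta_k$. Hence
\begin{equation}\label{loss}
\E|X_0(1)|_q^2-\E|X_N|_q^2=\E\sum_{k<N}\mathcal D(X'_{k+1}).
\end{equation}
We show that the walk visits the corner often, and that each visit causes a loss.

\paragraph{Number of visits.} Fix $0<\beta<2q^2/(1+q^2)$, and put $U(y)=|y|_q^\beta$. On $G$ we have $|\nabla(|y|_q^2)|^2\ge4(1+q^2)|y|_q^2$, and so
\[
\cA U\le\tfrac\beta2\big(1-(1-\tfrac\beta2)(1+q^2)\big)|y|_q^{\beta-2}\le-c|y|^{\beta-2}.
\]
Step 3 does not increase $U$. By Taylor's formula, $\E_kU(X_{k+1})\le U(X_k)$ whenever $|X_k|>C_0\sqrt{\Delta_k}$, provided that $C_0$ is large. At any other step, $U$ increases by at most $Ch^{\beta/2}$.

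Let $n$ be the first index with $t_n\ge1/2$. The pushes increase the sum of the two coordinates. So the central limit theorem for the input shows that $\E U(X_n)\ge c$ for small $h$. Consequently
\begin{equation}\label{visits}
\E\,\#\{k<n:|X_k|\le C_0\sqrt{\Delta_k}\}\ge ch^{-\beta/2}.
\end{equation}

\paragraph{Loss per visit.} Consider first the walk with unit steps. We claim that from every $y\in G$ some finite sequence of steps produces a positive loss. A direct computation shows that $\mathcal D(y')>0$ if $y'_1<0<y'_2<2q|y'_1|$, and likewise with the coordinates interchanged.

By steps inside $G$ we may bring $y$ into $[0,1)^2$. If $y=0$, the steps $e_2,-e_1$ produce a loss. Suppose that $y\ne0$ and that neither $-e_1$ nor $-e_2$ produces a loss. Since $2q>1$, both coordinates of $y$ are then positive, with $y_2\ge2q(1-y_1)$ and $y_1\ge2q(1-y_2)$. In particular
\begin{equation}\label{noloss}
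y_1+y_2\ge\frac{4q}{1+2q}>1.2 .
\end{equation}
The step $-e_1$ leads to $(1-y_1,\ y_2-2q(1-y_1))$. This is a non-zero point of $[0,1)^2$, and the sum of its coordinates is less than $1+2(1-q)\le1.2$. It violates \eqref{noloss}, so a loss is available at the next step. The claim is proved.

The transition map and the loss are continuous. By compactness, there is $n_0$ such that from every $y\in G$ with $|y|\le C_0$ some sequence of at most $n_0$ steps produces a loss of at least $c$. This remains true if the step lengths are close enough to $1$. On the time interval $[0,3/4]$, the steps $\Delta_k$ are comparable with $h$, and the ratio of consecutive steps tends to $1$ as $h\to0$. By scaling, each visit counted in \eqref{visits} is followed within $n_0$ steps by a loss of at least $ch$, with conditional probability at least $4^{-n_0}$. Each step is used for at most $n_0$ visits. So the right-hand side of \eqref{loss} is at least $ch^{1-\beta/2}$.

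\paragraph{Conclusion.} Take $f(y)=\min\{|y|_q^2,\log^2(1/h)\}$, for which $\Lip f\le C\log(1/h)$. By the Lipschitz property of $\Gamma$, Lemma~\ref{chain} and the exponential maximal inequality for martingales, $X_0(1)$ and $X_N$ have Gaussian tails, uniformly in $h$. So the truncation changes the left-hand side of \eqref{loss} by $O(h)$. For small $h$ we obtain
\[
\cW_1(X_N,X_0(1))\ge\frac{c\,h^{1-\beta/2}}{\log(1/h)} .
\]
By taking $q$ close to $1$ we can make $\beta$ as close to $1$ as we wish. This proves part (b).\qed

\end{document}
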